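# Reachable states and trajectories of convective Cahn–Hilliard systems under velocity control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which evolutions of a phase separating mixture can be produced by stirring. The state system is the three-dimensional convective Cahn–Hilliard system with a regular, logarithmic or double obstacle potential. It is either viscous with dynamic boundary conditions, or viscous or nonviscous with Neumann conditions. The only control is an incompressible velocity field. We prove that a curve is a limit of controlled trajectories if and only if it satisfies certain explicit inequalities in which the velocity does not appear. If the system is viscous, or if the potential is regular, a single inequality suffices. The closure of the reachable set is then, at every time, a ball whose radius is determined by a scalar ordinary differential equation. For the nonviscous system with a singular potential there are further obstructions. We identify all of them as the convex entropies of the biharmonic heat equation, and we characterize these entropies by a Hardy-type inequality. As a consequence, we obtain the limiting value of the optimal velocity control problem as the cost of the control and the bounds on it are removed.

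## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with boundary $\Gamma$, let $T>0$, and put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. We study the state system

$$\partial_t\rho+u\cdot\nabla\rho-\Delta\mu=0,\qquad \tau\partial_t\rho-\Delta\rho+\xi+\pi(\rho)=\mu,\qquad \xi\in\beta(\rho)\quad\text{in }Q,\tag{1.1}$$

with $\rho(0)=\rho_0$. On $\Sigma$ we impose either the dynamic conditions

$$\begin{aligned}&\partial_t\rho_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0,\\ &\tau\partial_t\rho_\Gamma+\partial_\nu\rho-\Delta_\Gamma\rho_\Gamma+\xi_\Gamma+\pi_\Gamma(\rho_\Gamma)=\mu_\Gamma,\qquad \xi_\Gamma\in\beta(\rho_\Gamma),\end{aligned}\tag{1.2}$$

for the traces $\rho_\Gamma,\mu_\Gamma$, or the Neumann conditions

$$\partial_\nu\rho=\partial_\nu\mu=0.\tag{1.3}$$

Here $\rho$ is the order parameter, $\mu$ the chemical potential, and $\tau\ge0$ the viscosity. The derivative of the double-well potential is split into a maximal monotone graph $\beta$ and a Lipschitz function $\pi$. The control is the velocity $u$, which is divergence free and tangential to $\Gamma$.

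For (1.1)–(1.2) with $\tau>0$, Colli, Gilardi and Sprekels studied the minimization of

$$\begin{aligned}\mathcal J_0(\rho,\rho(T))+\frac{\beta_5}2\int_Q|u|^2,\quad\text{where}\quad \mathcal J_0:={}&\frac{\beta_1}2\int_Q|\rho-\widehat\rho_Q|^2+\frac{\beta_2}2\int_\Sigma|\rho_\Gamma-\widehat\rho_\Sigma|^2\\&+\frac{\beta_3}2\int_\Omega|\rho(T)-\widehat\rho_\Omega|^2+\frac{\beta_4}2\int_\Gamma|\rho_\Gamma(T)-\widehat\rho_\Gamma|^2,\end{aligned}\tag{1.4}$$

with nonnegative weights and square integrable targets, over a bounded set of velocities. They obtained optimal controls and first-order conditions for logarithmic potentials in [7] and for double obstacle potentials in [8]. Such conditions do not tell how close to a target one can get. This is the question behind (1.4): *which patterns can be produced by stirring, and how long does it take?*

We answer this question. Let $m$ be the conserved mean value. Convection does not contribute to the time derivative of

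$$E(\rho)=\tfrac12\|\rho-m\|^2+\tfrac\tau2\|\nabla\rho\|^2 ,$$

so that $\frac d{dt}E(\rho)\le D(\rho)$ with a functional $D$ that does not involve $u$. We show that this is the *only* restriction if $\tau>0$ or if the potential is regular. Every curve that obeys it can be tracked with arbitrary accuracy by smooth, compactly supported velocities. If $\tau=0$ and the potential is singular, the same holds with $E$ replaced by the family of functionals $\int G(\rho)$, where $G$ is convex and

$$\int\big(4G''\,|w'|^2-3G''''\,w^2\big)\,dr\ge0\quad\text{for all test functions }w.\tag{1.5}$$

Let us comment on related work. Optimal velocity control of other Cahn–Hilliard models is treated in [23, 9]. It is shown in [12] that sufficiently strong mixing drives the solution to the homogeneous state. Small-time global controllability was recently proved for additive controls in [15, 16] and for multiplicative controls in [21]. These controls act as sources, and the obstruction above is absent for them. We know of no earlier description of the reachable set of a Cahn–Hilliard system under velocity control.

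Our strategy is to identify the transitions that fast stirring can perform in no time, and then to alternate them with short periods of free evolution. This reduction is classical in finite dimensions, see [2, 22]. The main difficulty is to identify the transitions, and it is resolved differently in the two regimes.

(i) For $\tau>0$, fast stirring rotates the spheres $\{E=\text{const}\}$. We show that commutators of stirrings with disjoint supports span a dense subspace of every tangent space. We conclude by an infinite-dimensional Chow-type argument, in the spirit of [19].

(ii) For $\tau=0$, fast stirring only rearranges the values of $\rho$. However, it can prepare fine laminates, which then follow the biharmonic heat equation. Since this equation has no maximum principle, it leads out of the class of states majorized by the initial one. A duality argument determines exactly how far it leads. This argument borrows the cancellation device of Lieb and Yngvason [20]; see also [13].

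Power-type entropies for fourth-order equations are well known [4, 10, 18], and so is their verification by integration by parts [17]. The point here is that (1.5) gives a complete list of obstructions.

Section 2 contains the assumptions and the results. Section 3 deals with the state system and its entropies. The transitions are constructed in Sections 4 and 5, and the main results are proved in Section 6. The letters $c,C$ denote positive constants that may change from line to line.

## 2 General setting and main results

In the case (1.2), we put

$$H:=L^2(\Omega)\times L^2(\Gamma),\qquad V:=\{(v,v_\Gamma)\in H^1(\Omega)\times H^1(\Gamma):v_\Gamma=v_{|\Gamma}\},$$

$$W:=V\cap(H^2(\Omega)\times H^2(\Gamma)),\quad Av:=(-\Delta v,\partial_\nu v-\Delta_\Gamma v_\Gamma),\quad \Pi(v):=(\pi(v),\pi_\Gamma(v_\Gamma)).$$

Pairs are denoted by one letter. Gradients, mean values and spatial integrals include the surface part unless a domain of integration such as $\Omega$ is displayed. In the case (1.3), we put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $W:=\{v\in H^2(\Omega):\partial_\nu v=0\}$, $A:=-\Delta$ and $\Pi:=\pi$.

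Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $H$. In both cases, $A$ is self-adjoint with domain $W\subset C(\overline\Omega)$ and compact resolvent, and $(Av,w)=(\nabla v,\nabla w)$. The semigroup $e^{-tA}$ preserves positivity, constants and mean values. A subscript $0$ on a space indicates zero mean, and $\mathcal N$ is the inverse of $A$ on functionals with zero mean. We set

$$(v,w)_\tau:=(v,w)+\tau(\nabla v,\nabla w),\qquad M:=\mathcal N+\tau,\qquad \|v\|_*^2:=(Mv,v)\quad(v\in H_0).$$

We assume the following throughout.

**(A1)** $\tau\ge0$, and $\tau>0$ in the case (1.2).

**(A2)** $\beta$ is maximal monotone with $0\in\beta(0)$. The interior $I$ of its domain is $\mathbb R$ or $(-1,1)$. Moreover, $\beta\in C^3(I)$, and $\beta'$ is convex on $I$.

**(A3)** $\pi,\pi_\Gamma\in C^1(\mathbb R)$ are Lipschitz continuous, and $\pi\in C^3(\mathbb R)$ if $\tau=0$.

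**(A4)** $\rho_0\in W$ and $\rho_0(\overline\Omega)\subset I$. In the case (1.2), the mean value $m$ of $\rho_0$ satisfies $\pi(m)=\pi_\Gamma(m)$.

Assumption (A2) covers $\beta(r)=r^3$, $\beta(r)=\ln\frac{1+r}{1-r}$, and the subdifferential of the indicator function of $[-1,1]$. The last condition in (A4) says that the constant $m$ is an equilibrium. After adding a constant to $\mu$, we have $\Pi(m)=0$.

Let $\mathcal U_\infty$ be the set of divergence-free tangential fields in $L^\infty(Q)^3$, and let $\mathcal U:=\mathcal U_\infty\cap C_c^\infty(Q)^3$. Let $u\in\mathcal U_\infty$, and let the initial datum belong to $V$ and take values in a compact subset of $I$. Then there is a solution, with a unique component $\rho$, such that

$$\rho\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad \tau\partial_t\rho,\ \xi\in L^2(0,T;H).$$

For (1.2), this is [6, Thm. 2.3]. For (1.3), it is standard and follows by dropping the surface terms in that proof; see also [1]. With $\langle B_u\rho,v\rangle:=-\int_\Omega\rho\,u\cdot\nabla v$, the system reads

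$$M\partial_t\rho+\mathcal NB_u\rho+A\rho+\xi+\Pi(\rho)=\operatorname{mean}\mu.\tag{2.1}$$

We introduce the sets of states

$$\mathcal K:=\{\psi\in H:\operatorname{mean}\psi=m,\ \psi\in\overline I\text{ a.e.}\},\qquad \mathcal O:=\{\psi\in\mathcal K\cap W:\psi(\overline\Omega)\subset I\},$$

and give $\mathcal O$ the topology of $W$. We put $E(\psi):=\frac12\|\psi-m\|_\tau^2$, which is $+\infty$ if $\tau>0$ and $\psi\notin V$. For $\psi\in\mathcal K\cap W$, let

$$b(\psi):=\int_{\{\psi\in I\}}\beta'(\psi)|\nabla\psi|^2,\qquad D(\psi):=-(A\psi+\Pi(\psi),A\psi)-b(\psi).$$

An *entropy* is a convex function $G\in C^\infty(\overline I)$ that satisfies (1.5) for all $w\in C_c^\infty(I)$. It is *normalized* if $G(m)=G'(m)=0$ and $G''(m)=1$. We now define a family $\mathcal F$ of functionals $F$, with associated production rates $D_F$.

- In the **quadratic case**, where $\tau>0$ or $I=\mathbb R$, we put $\mathcal F:=\{E\}$ and $D_E:=D$.
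- In the **entropy case**, where $\tau=0$ and $I=(-1,1)$, the family $\mathcal F$ consists of the functionals $F(\psi)=\int G(\psi)$ with a normalized entropy $G$, and

$$D_F(\psi):=-(A\psi+\pi(\psi),AG'(\psi))-\int_{\{\psi\in I\}}\beta'(\psi)G''(\psi)|\nabla\psi|^2 .\tag{2.2}$$

Note that $E\in\mathcal F$ in both cases. We extend $F\mapsto D_F$ by linearity.

**Definition 2.1.** Let $\rho\in L^2(0,T;W)$ take values in $\mathcal K$, with $b(\rho)\in L^1(0,T)$, and let $\rho_1\in\mathcal K$. Set $\rho(0):=\rho_0$ and $\rho(T):=\rho_1$. The pair $(\rho,\rho_1)$ is a *subsolution* if there is a null set $N\subset(0,T)$ such that

$$F(\rho(t))-F(\rho(s))\le\int_s^tD_F(\rho)\qquad\text{for all }F\in\mathcal F\text{ and all }s<t\text{ in }[0,T]\setminus N.\tag{2.3}$$

**Theorem 2.2.** *For $(\rho,\rho_1)\in L^2(0,T;H)\times H$, the following are equivalent.*

*(i) There are controls in $\mathcal U_\infty$ whose states satisfy $\rho_n\to\rho$ in $L^2(0,T;H)$ and $\rho_n(T)\to\rho_1$ weakly in $H$.*

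*(ii) $(\rho,\rho_1)$ is a subsolution.*

*(iii) There are controls in $\mathcal U$ whose states satisfy $\rho_n\to\rho$ in $L^2(0,T;V)$ and $\|\rho_n(T)-\rho_1\|_\tau\to0$.*

Let $\mathcal R_T$ be the set of final states generated by controls in $\mathcal U$. The next two theorems also hold with $\mathcal U_\infty$ in place of $\mathcal U$.

**Theorem 2.3.** *In the quadratic case, the function*

$$h(r):=\max\{D(\psi):\psi\in\mathcal K\cap W,\ E(\psi)=r\},\qquad r\ge0,$$

*is continuous, and the problem $e'=h(e)$, $e(0)=E(\rho_0)$, has a unique global solution $e\ge0$. For every $T>0$, the closure of $\mathcal R_T$, in $H$ as well as in the norm $\|\cdot\|_\tau$, is*

$$\overline{\mathcal R_T}=\{\psi\in\mathcal K:\ E(\psi)\le e(T)\}.\tag{2.4}$$

**Theorem 2.4.** *In the entropy case, let $\rho_1\in\mathcal K$. If*

$$\int G(\rho_1)\le\int G(\rho_0)\quad\text{for every entropy }G,\tag{2.5}$$

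*then $\operatorname{dist}_H(\rho_1,\mathcal R_T)\to0$ as $T\searrow0$. Otherwise, $\liminf_{T\searrow0}\operatorname{dist}_H(\rho_1,\mathcal R_T)>0$.*

**Corollary 2.5.** *Let $\mathcal X$ be a normed space with $\mathcal U\subset\mathcal X\subset\mathcal U_\infty$, for instance the control space of [8]. Let $j_n$ be the infimum of (1.4), with $\beta_5=1/n$, over $\|u\|_{\mathcal X}\le n$; the surface terms are omitted in the case (1.3). Then $j_n$ converges to the infimum of $\mathcal J_0$ over all subsolutions. In the quadratic case with $\beta_1=\beta_2=0$, the limit is the minimum of the convex terminal cost over the convex set (2.4).*

**Remark 2.6.** In the quadratic case, every target $\rho_1\in\mathcal K$ with $E(\rho_1)\le E(\rho_0)$ can be approached in arbitrarily short time. If $E(\rho_0)<E(\rho_1)<\infty$ and $h>0$ on $[E(\rho_0),E(\rho_1)]$, the minimal time is

$$\int_{E(\rho_0)}^{E(\rho_1)}\frac{dr}{h(r)} .$$

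For the double obstacle system of [8] with $\pi(r)=\pi_\Gamma(r)=-kr$, we have $D(\psi)=k\|\nabla\psi\|^2-\|A\psi\|^2$. Hence, for small $r$,

$$h(r)=2r\max_\lambda\frac{\lambda(k-\lambda)}{1+\tau\lambda},$$

where $\lambda$ runs through the positive eigenvalues of $A$.

**Remark 2.7.** In the entropy case, the reachable set is in general not a ball. Indeed, $3r^2\pm r^3$ are entropies on $(-1,1)$, so (2.5) implies

$$\Big|\int\rho_1^3-\int\rho_0^3\Big|\le3\Big(\int\rho_0^2-\int\rho_1^2\Big).$$

**Remark 2.8.** The results concern approximate reachability, and we give no bound on the velocity in terms of the accuracy. In (1.2), the bulk and surface viscosities are equal and positive, as in [8, Sect. 4]. Other choices are not covered.

## 3 The state system and its entropies

For $\theta\in(0,1]$, we write

$$\psi^\theta:=m+\theta(\psi-m),\qquad G_\theta(r):=G(m+\theta(r-m)),\qquad F_\theta(\psi):=F(\psi^\theta).$$

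Condition (1.5) is invariant under affine changes of the variable. Hence $\theta^{-2}F_\theta\in\mathcal F$ for every $F\in\mathcal F$.

**Lemma 3.1.** *If $I=\mathbb R$, every entropy is a polynomial of degree at most two. If $I=(-1,1)$, every entropy is the sum of an affine function and a nonnegative multiple of a normalized entropy. In the latter case, all normalized entropies satisfy, for compact intervals $J\subset I$ and for $r\in\overline I$,*

$$\|G''\|_{H^1(J)}\le C_J,\qquad c\,(r-m)^2\le G'(r)(r-m)\le C(r-m)^2,\tag{3.1}$$

*with constants independent of $G$.*

*Proof.* Let $a:=G''+\varepsilon$ with $\varepsilon>0$, and let $\lambda:=a'/(2a)$. By (1.5), $\int(4a|w'|^2+6a'ww')\ge0$. With $w=a^{-1/2}z$, this becomes $\int(z'-\lambda z)(z'+2\lambda z)\ge0$. Thus $2\|\lambda z\|_2^2\le\|\lambda z\|_2\|z'\|_2+\|z'\|_2^2$, that is,

$$\int_I\lambda^2z^2\le\int_I|z'|^2\qquad\forall z\in C_c^\infty(I).$$

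If $I=\mathbb R$, wide cutoff functions give $\lambda=0$. If $I=(-1,1)$, we obtain $\|(\ln a)'\|_{L^2(J)}\le C_J$. Letting $\varepsilon\to0$, we see that $G''(m)=0$ forces $G''=0$. We also see that normalized entropies satisfy $c_J\le G''\le C_J$ on $J$, together with the first bound in (3.1).

Finally, $w=1-r^2$ is admissible in (1.5) by density. Integration by parts gives $\int_I(10r^2-6)G''\le0$. Hence $\int_IG''\le C$, and the remaining bounds follow. ∎

**Lemma 3.2.** *Let $\psi\in\mathcal K\cap W$ with $b(\psi)<\infty$, and let $F\in\mathcal F$. The following hold with constants independent of $\psi$ and $F$.*

*(a) $D(\psi)\le-\frac12\|A\psi\|^2-b(\psi)+C_0E(\psi)$.*

*(b) $D_F(\psi^\theta)\ge D_{F_\theta}(\psi)-C(1-\theta)\|\psi-m\|\,\|A\psi\|$ for $0<\theta\le1$.*

*(c) $F(\psi^\theta)-F(\psi^{\theta'})\ge c\,(\theta-\theta')E(\psi)$ for $\frac12\le\theta'\le\theta\le1$.*

*(d) In the entropy case, (2.2) is a linear functional of $G''\in H^1(I)$, with norm at most $C(\|A\psi\|^2+b(\psi))$.*

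*(e) The family $\{D_F:F\in\mathcal F\}$ is equicontinuous at each point of $\mathcal O$.*

*Proof.* Assertion (a) follows from $\|\Pi(\psi)\|\le C\|\psi-m\|$. Assertion (c) is clear for $E$ and follows from (3.1) otherwise.

For (b), note that $\nabla\psi=0$ a.e. on $\{\psi\notin I\}$. On $\{\psi\in I\}$, convexity gives $\beta'(\psi^\theta)\le\beta'(\psi)+(1-\theta)\beta'(m)$. In the quadratic case, we combine this with

$$\|\nabla\psi\|^2\le\|\psi-m\|\|A\psi\|,\qquad \|\Pi(\psi^\theta)-\theta\Pi(\psi)\|\le C(1-\theta)\|\psi-m\|.$$

In the entropy case, the fourth-order terms cancel, and

$$\begin{aligned}D_F(\psi^\theta)-D_{F_\theta}(\psi)&=\int_{\{\psi\in I\}}\big[(\beta+\pi)'(\psi)-(\beta+\pi)'(\psi^\theta)\big]G_\theta''(\psi)|\nabla\psi|^2\\&\ge-C(1-\theta)(G_\theta'(\psi),A\psi).\end{aligned}$$

Now (3.1) applies.

For (d), put $a:=G''$. We have

$$(A\psi,AG'(\psi))=\int a(\psi)|\Delta\psi|^2+\int a'(\psi)|\nabla\psi|^2\Delta\psi,$$

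and only the last term needs attention. For $k\in C^1(\overline I)$,

$$\int k'(\psi)|\nabla\psi|^4=-\int k(\psi)\operatorname{div}(|\nabla\psi|^2\nabla\psi)\le C\|k\|_\infty\|\nabla\psi\|_4^2\|A\psi\|.$$

We take first $k(r)=r$ and then $k(r)=\int_0^r|a'|^2$. This gives

$$\|\nabla\psi\|_4^2\le C\|A\psi\|,\qquad \big\|a'(\psi)|\nabla\psi|^2\big\|\le C\|a'\|_{L^2(I)}\|A\psi\|,\tag{3.2}$$

and (d) follows. If $\psi$ takes values in an interval $J$, then $L^2(I)$ can be replaced by $L^2(J)$.

Assertion (e) is clear in the quadratic case. In the entropy case, the functions $a$ are bounded and equicontinuous on compact subsets of $I$ by (3.1). So again only the term containing $a'$ matters. For $g\in C^\infty(\overline\Omega)$, the expressions

$$\int a'(\psi)|\nabla\psi|^2g=-\int a(\psi)\operatorname{div}(g\nabla\psi)$$

are equicontinuous in $\psi\in\mathcal O$. To conclude at a point $\psi_*$, we approximate $\Delta\psi_*$ in $H$ by such a $g$ and use (3.2). ∎

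By Jensen's inequality and (c), the regularization

$$\psi\mapsto(e^{-\delta A}\psi)^{1-\delta},\qquad 0<\delta\le\tfrac12,\tag{3.3}$$

maps $\mathcal K$ into $\mathcal O$ and increases no $F\in\mathcal F$. As $\delta\to0$, it converges to $\psi$ in $H$, and also in $\|\cdot\|_\tau$ if $E(\psi)<\infty$.

**Lemma 3.3.** *In the entropy case, let $G=G_0+\varepsilon r^2$, where $G_0$ is an entropy and $\varepsilon>0$, and let $a:=G''$. There is a positive $\omega\in C^\infty(\overline I)$ such that, for all $\psi\in\mathcal K\cap W$,*

$$(A\psi,AG'(\psi))=\frac13\int_\Omega a(\psi)\big((\operatorname{tr}Z)^2+2|Z|^2\big)+\int_\Gamma a(\psi)\,q_\Gamma(\nabla\psi).\tag{3.4}$$

*Here $Z:=\nabla^2\psi-\frac23\frac{\omega'}{\omega}(\psi)\,\nabla\psi\otimes\nabla\psi$, and $q_\Gamma$ is a fixed multiple of the second fundamental form of $\Gamma$.*

*Proof.* The form (1.5) is coercive on $H_0^1(I)$. Hence there is a solution of $4(a\omega')'+3a''\omega=0$ with $\omega(\pm1)=1$. Testing by the negative part of $\omega$ gives $\omega\ge0$. A zero of $\omega$ would be a double zero, so $\omega>0$.

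Put $k:=-\frac13a'-\frac49a\omega'/\omega$, so that $k'=\frac49a(\omega'/\omega)^2$. For smooth $\psi$, with all coefficients evaluated at $\psi$, expansion gives

$$\begin{aligned}a|\Delta\psi|^2+a'|\nabla\psi|^2\Delta\psi&+\operatorname{div}\Big(k|\nabla\psi|^2\nabla\psi+\tfrac23a\,(\nabla^2\psi\,\nabla\psi-\Delta\psi\nabla\psi)\Big)\\&=\tfrac13a\big((\operatorname{tr}Z)^2+2|Z|^2\big).\end{aligned}$$

We integrate over $\Omega$. Since $\partial_\nu\psi=0$, the only boundary term contains $\nabla^2\psi\,\nabla\psi\cdot\nu$, which is, up to its sign, the second fundamental form evaluated at $\nabla\psi$. For general $\psi$, we approximate by $e^{-\delta A}\psi$. ∎

**Lemma 3.4.** *Every solution with $u\in\mathcal U_\infty$ satisfies (2.3) for all $s<t$. Equality holds as long as $\rho$ stays in $\mathcal O$. In particular,*

$$E(\rho(t))\le \exp(C_0(t-s))\,E(\rho(s)),\qquad \int_0^T\big(\|A\rho\|^2+b(\rho)\big)\le C\,E(\rho(0)),\tag{3.5}$$

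*with constants independent of $u$.*

*Proof.* Let $j$ be convex and lower semicontinuous, and let $z\in W$ and $\zeta\in H$ satisfy $\zeta\in\partial j(z)$ a.e. By Jensen's inequality,

$$(\zeta,z-e^{-\delta A}z)\ge\int j(z)-\int j(e^{-\delta A}z)\ge0.$$

Hence $(\zeta,Az)\ge0$.

Now let $z=G'(\rho)$, where $G(r)=(r-m)^2/2$ in the quadratic case. By adding $\varepsilon r^2$ and letting $\varepsilon\to0$ at the end, we may assume that $G''>0$ on $\overline I$. Let $P_J$ be the projection onto a compact interval $J\subset I$. The graph $\beta-\beta\circ P_J$ is monotone, so the above applies to $\zeta=\xi-\beta(P_J\rho)$. Letting $J\nearrow I$, we obtain

$$(\xi,Az)\ge\int_{\{\rho\in I\}}\beta'(\rho)G''(\rho)|\nabla\rho|^2,$$

with equality if $\rho\in\mathcal O$. We now test (2.1) by $Az$. We have $(M\partial_t\rho,Az)=\frac d{dt}F(\rho)$ and $(\mathcal NB_u\rho,Az)=\langle B_u\rho,G'(\rho)\rangle=0$. This proves (2.3), and (3.5) follows from Lemma 3.2(a). ∎

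**Lemma 3.5.** *Let $u\in\mathcal U$. Any two solutions with control $u$ satisfy*

$$\|(\rho-\tilde\rho)(t)\|_*\le\exp\Big(C\int_0^t(1+\|u\|_{C^1(\overline\Omega)})\Big)\|(\rho-\tilde\rho)(0)\|_*.\tag{3.6}$$

*Moreover, let $w\in C^1([0,T];V)$ have mean $m$ and values in a compact set $J\subset I$. Then $d:=\rho-w$ satisfies*

$$\frac d{dt}\|d\|_*^2+\|\nabla d\|^2\le C(1+\|u\|_{C^1(\overline\Omega)})\|d\|_*^2+C_J-2(M\partial_tw+\mathcal NB_uw,d)-2(\nabla w,\nabla d).\tag{3.7}$$

*Proof.* We first note that $|(\mathcal NB_ud,d)|\le C\|u\|_{C^1}\|d\|_*^2$. This is immediate for $\tau>0$. For $\tau=0$, put $p=\mathcal Nd$. The term then equals $\int_\Omega\Delta p\;u\cdot\nabla p=-\int_\Omega(\nabla u\nabla p)\cdot\nabla p$.

For (3.7), we test (2.1) by $d$. We use $(\xi-\beta(w),d)\ge0$, the bound $\|\beta(w)+\Pi(w)\|\le C_J$, the Lipschitz continuity of $\Pi$, and $\|d\|^2\le\|d\|_*\|\nabla d\|$. The same computation for the difference of two solutions gives (3.6). ∎

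By (3.5), (3.6) and density, the solution operators for $u\in\mathcal U$ extend to maps $S_u(t):\mathcal K\to\mathcal K$. With respect to $\|\cdot\|_*$, they are Lipschitz continuous in the datum and continuous in $t$. We write $S(t):=S_0(t)$ for the free evolution.

**Lemma 3.6.** *Let $\mathcal C\subset\mathcal O$ be compact. As $t\searrow0$, we have $S(t)\psi\to\psi$ in $W$ uniformly in $\psi\in\mathcal C$. In particular, $S(t)\mathcal C\subset\mathcal O$ for small $t$, and*

$$F(S(t)\psi)=F(\psi)+tD_F(\psi)+o(t)\quad\text{uniformly in }\psi\in\mathcal C\text{ and }F\in\mathcal F.\tag{3.8}$$

*Proof.* While $\rho$ takes values in $I$, the function $y=\rho-m$ solves $y'+\mathbb Ay=g(y)$ in $H_0$. Here $\mathbb A:=A^2(1+\tau A)^{-1}$ and $g(y):=-A(1+\tau A)^{-1}(\beta+\Pi)(m+y)$. We use the local theory of semilinear equations [14, Sects. 3.3–3.4].

If $\tau=0$, then $g$ is locally Lipschitz from an open subset of $D(\mathbb A^{1/2})=W_0$ to $H_0$. The first claim follows directly.

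If $\tau>0$, then $D(\mathbb A)=W_0$, and $g$ is locally Lipschitz on an open subset of $D(\mathbb A^{7/8})\subset C(\overline\Omega)$. Hence the solutions starting in $\mathcal C$ exist on a common interval, on which $g(y(\cdot))$ is uniformly Hölder continuous. The first claim now follows from

$$\mathbb Ay(t)-\mathbb Ay(0)=(e^{-t\mathbb A}-1)\big(\mathbb Ay(0)-g(y(t))\big)+\int_0^t\mathbb Ae^{-(t-s)\mathbb A}\big(g(y(s))-g(y(t))\big)ds .$$

Finally, (3.8) follows from Lemmas 3.4 and 3.2(e). ∎

For $\psi,\psi'\in\mathcal K$, we write $\psi\rightsquigarrow\psi'$ if, for every $\varepsilon>0$, there are $\delta\in(0,\varepsilon)$ and a divergence-free $u\in C_c^\infty(\Omega\times(0,\delta))^3$ such that $\|S_u(\delta)\psi-\psi'\|_*<\varepsilon$.

Finitely many approximate steering operations can be concatenated. One fixes the control for the last operation first and then, using (3.6), performs the preceding ones accurately enough. Thus $\rightsquigarrow$ is reflexive and transitive. Also, $\{\psi':\psi\rightsquigarrow\psi'\}$ is closed in $\mathcal K$ for $\|\cdot\|_*$.

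**Lemma 3.7.** *Let $v\in C_c^\infty(\Omega\times(0,1))^3$ be divergence free. Let $w\in C^1([0,1];V)$ have mean $m$, take values in a compact subset of $I$, and solve $(1+\tau A)\partial_sw+B_vw=0$. Then $w(0)\rightsquigarrow w(1)$, by means of the controls $u(t)=\delta^{-1}v(t/\delta)$. For these controls, the Lipschitz constant of $S_u(\delta)$ stays bounded as $\delta\to0$.*

*Proof.* The integral $\int_0^\delta\|u\|_{C^1}$ does not depend on $\delta$. We apply (3.7) to $w(t/\delta)$ and use $-2(\nabla w,\nabla d)\le\|\nabla d\|^2+C$. Gronwall's lemma gives $\|d(\delta)\|_*^2\le C\delta$. The last claim follows from (3.6). ∎

The core of the paper is the following result.

**Theorem 3.8.** *If $\psi,\psi'\in\mathcal O$ and $F(\psi')\le F(\psi)$ for all $F\in\mathcal F$, then $\psi\rightsquigarrow\psi'$.*

If $\psi=m$, then $\psi'=m$ and there is nothing to prove. In the next two sections, $\psi$ is nonconstant.

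## 4 Fast stirring in the viscous case

Let $\tau>0$. Let $X$ be the closure of $W$ in $V\cap C(\overline\Omega)$, and let $R:=(1+\tau A)^{-1}$. For divergence-free $v\in C_c^\infty(\Omega)^3$, we define $L_v:=-RB_v$. This is a bounded operator on $X_0$, and $(L_vy,y)_\tau=0$. By Lemma 3.7, after a smooth reparametrization of time,

$$m+y\rightsquigarrow m+e^{L_v}y\quad\text{if }m+e^{sL_v}y\text{ takes values in }I\text{ for all }s\in[0,1].\tag{4.1}$$

**Lemma 4.1.** *For $y\in X_0\setminus\{0\}$, the vectors $[L_u,L_v]y$ span a dense subspace of $\{z\in X_0:(z,y)_\tau=0\}$.*

*Proof.* Commutators of skew operators are skew, so the vectors lie in this space. Let $\ell\in X_0^*$ annihilate them. We must show that $\ell$ is a multiple of $(\cdot,y)_\tau$. There is some $q\in H_0$ with $\ell(Rf)=(q,f)$ for all $f\in H_0$. Then

$$(q,B_uRB_vy)=(q,B_vRB_uy)\quad\text{for all }u,v.\tag{4.2}$$

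Only the bulk component of $q$ enters here. We regard $L^2(\Omega)$ as a subspace of $H$, with zero surface component.

**First step.** Let $g(x,x')$ be the distribution kernel of the symmetric operator $f\mapsto(Rf)_{|\Omega}$ on $L^2(\Omega)$. It solves $(1-\tau\Delta)g=\delta(x-x')$ in each variable. The difference between $g$ and

$$\frac{\exp(-|x-x'|/\sqrt\tau)}{4\pi\tau|x-x'|}$$

is annihilated by the elliptic operator $2-\tau\Delta_x-\tau\Delta_{x'}$. It is therefore real analytic in $\Omega\times\Omega$.

Hence the matrix $P_{ij}:=\partial_{x_i}\partial_{x'_j}g$ is analytic off the diagonal. Near the diagonal, its leading part is a nonzero multiple of $|x-x'|^{-3}(\mathrm{Id}-3n\otimes n)$, with $n=(x-x')/|x-x'|$. This matrix is invertible. Since $\Omega\setminus\{x\}$ is connected, we conclude:

$$\text{for every }x\in\Omega,\quad \det P(x,x')\ne0\ \text{ for a.e. }x'\in\Omega.\tag{4.3}$$

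**Second step.** Take $u=J\nabla\eta$ and $v=J'\nabla\eta'$, where $J,J'$ are constant skew matrices and $\eta,\eta'\in C_c^\infty(\Omega)$ have disjoint supports. With $k(x,x'):=q(x)y(x')-y(x)q(x')$, identity (4.2) becomes

$$\int_\Omega\int_\Omega k(x,x')\;u(x)\cdot P(x,x')v(x')\,dx\,dx'=0.$$

We move the derivatives off $\eta$ and $\eta'$. Every term in which a derivative falls on $P$ vanishes, because $J$ and $J'$ are skew. Thus, in the sense of distributions off the diagonal,

$$\sum_{i,j}(J^\top PJ')_{ij}\,\partial_{x_i}\partial_{x'_j}k=0.$$

The product of the skew matrices of the maps $z\mapsto p\times z$ and $z\mapsto p'\times z$ is $p'\otimes p-(p\cdot p')\mathrm{Id}$. These products span $\mathbb R^{3\times3}$. If $P$ is invertible, we may take $J^\top=P^{-\top}\tilde JP^{-1}$ with any skew $\tilde J$. So the matrices $J^\top PJ'$ span $\mathbb R^{3\times3}$ as well. Choosing locally nine pairs $(J,J')$ that give a basis, we obtain

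$$\nabla q(x)\otimes\nabla y(x')=\nabla y(x)\otimes\nabla q(x')\quad\text{in the open set }\{x\neq x',\ \det P\ne0\}.\tag{4.4}$$

The support of $\nabla y$ in $\Omega$ has positive measure. By (4.3), every $x\in\Omega$ can be paired with a point $x'$ of this support such that $\det P(x,x')\neq0$. Testing (4.4) in the second variable shows that $\nabla q$ is a constant multiple of $\nabla y$ near $x$. Hence $q\in H^1_{\rm loc}(\Omega)$, and (4.4) holds a.e. in $\Omega\times\Omega$. It follows that $q=\lambda y+\text{const}$ in $\Omega$ for some $\lambda\in\mathbb R$.

**Third step.** For $f\in L^2(\Omega)$ with zero mean, we now have $\ell(Rf)=\lambda(y,f)=\lambda(y,Rf)_\tau$. It remains to show that these elements $Rf$ are dense in $X_0$. Since $R$ preserves the mean, it suffices to show that $R(L^2(\Omega))$ is dense in $X$.

In the case (1.3), this space is $W$. In the case (1.2), smooth functions are dense in $X$. Given a smooth $z$, let $\kappa\in C^\infty(\overline\Omega)$ extend the surface component of $\tau^{-1}(1+\tau A)z$. Choose $\zeta\in C_c^\infty([0,1))$ with $\zeta(0)=0$ and $\zeta'(0)=1$, and put

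$$z_n:=z+n^{-1}\zeta(n\operatorname{dist}(\cdot,\Gamma))\,\kappa .$$

The surface component of $(1+\tau A)z_n$ vanishes, and $z_n\to z$ in $X$. ∎

*Proof of Theorem 3.8 for $\tau>0$.* Put $y_0:=\psi-m$, $y_1:=\psi'-m$ and $r:=\|y_0\|_\tau>0$. Define

$$\mathcal S:=\{y\in X_0:\|y\|_\tau=r,\ (m+y)(\overline\Omega)\subset I\},\qquad \mathcal A:=\{y\in\mathcal S:\psi\rightsquigarrow m+y\}.$$

The set $\mathcal A$ contains $y_0$ and is closed in $\mathcal S$. Recall that

$$e^{sL_u}e^{sL_v}e^{-sL_u}e^{-sL_v}=1+s^2[L_u,L_v]+O(s^3).$$

Let $y\in\mathcal A$, and let $z$ be a finite sum of vectors $[L_u,L_v]y$. By (4.1), the set $\mathcal A$ contains a curve $y+tz+o(t)$, $t\searrow0$.

We claim that $\mathcal A$ is open in $\mathcal S$. Let $y_*\in\mathcal A$. Let $\delta>0$ be so small that $m+y$ takes values in $I$ for every $y$ in the closed ball $\mathcal B\subset X_0$ with center $y_*$ and radius $3\delta$. Let $\hat y\in\mathcal S$ satisfy $\|\hat y-y_*\|_X<\delta$. Ekeland's principle [11] on the complete space $\mathcal A\cap\mathcal B$ gives some $y$ in this space with $d:=\|y-\hat y\|_X<\delta$ and

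$$\|\tilde y-\hat y\|_X\ge d-\tfrac14\|\tilde y-y\|_X\qquad\forall\tilde y\in\mathcal A\cap\mathcal B.\tag{4.5}$$

Suppose that $d>0$. We have $(\hat y-y,y)_\tau=-\frac12\|\hat y-y\|_\tau^2$. So $\hat y-y$ lies within distance $Cd^2$ of the space in Lemma 4.1. If $\delta$ was chosen small enough, there is a sum of commutators $z$ with $\|z-(\hat y-y)\|_X\le d/4$. Inserting the corresponding curve in (4.5), we obtain

$$d-\tfrac34td\ge d-\tfrac5{16}td+o(t),$$

a contradiction. Hence $\hat y\in\mathcal A$, and the claim is proved.

Finally, fix $\eta\in C_c^\infty(\Omega)\setminus\{0\}$. The functions $n^{-2}\partial_1(\eta\sin nx_1)\in W_0$ tend to zero uniformly and weakly in $V$, while their norms $\|\cdot\|_\tau$ have a positive limit. After orthogonalization and normalization, we get $z_n\in W_0$ with

$$\|z_n\|_\tau=1,\qquad (z_n,y_0)_\tau=(z_n,y_1)_\tau=0,\qquad \|z_n\|_\infty\to0.\tag{4.6}$$

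Let $y_t:=(1-t)y_0+ty_1$, and note that $\|y_t\|_\tau\le r$. For large $n$, the path

$$y_t+(r^2-\|y_t\|_\tau^2)^{1/2}z_n,\qquad 0\le t\le1,$$

lies in $\mathcal S$ and starts at $y_0$. So it lies in $\mathcal A$. Its endpoint tends uniformly to $y_1$ as $n\to\infty$, whence $\psi\rightsquigarrow\psi'$. ∎

## 5 Fast stirring in the nonviscous case

Let $\tau=0$. The *law* of a function is the image under it of the normalized Lebesgue measure on its domain. We write $\sigma'\le_{cx}\sigma$ if $\int j\,d\sigma'\le\int j\,d\sigma$ for all convex $j$. For measures with equal mass and first moment, it suffices to test with $j(r)=(r-s)_+$, $s\in\mathbb R$.

We use two classical facts on rearrangements [24, 3].

- The weak closure in $L^2(\Omega)$ of the set of functions with the same law as $\psi$ is $\{\psi':\operatorname{law}\psi'\le_{cx}\operatorname{law}\psi\}$.
- The $L^2$ distance from $\psi'$ to the set of functions with the same law as $\psi$ equals the distance between their monotone rearrangements. Up to a constant factor, this is the quadratic Wasserstein distance between the laws.

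**Lemma 5.1.** *If $\psi,\psi'\in\mathcal K$ and $\operatorname{law}\psi'\le_{cx}\operatorname{law}\psi$, then $\psi\rightsquigarrow\psi'$.*

*Proof.* Let $\Psi$ be the time-one flow map of a divergence-free $v\in C_c^\infty(\Omega\times(0,1))^3$. Lemma 3.7 gives $\psi\rightsquigarrow\psi\circ\Psi^{-1}$ for smooth $\psi\in\mathcal O$. By the uniform Lipschitz bound in that lemma, this extends to all $\psi\in\mathcal K$.

The functions $\psi\circ\Psi^{-1}$ are dense in $L^2(\Omega)$ among the rearrangements of $\psi$. We recall the argument, cf. [5]. Consider a box made of two adjacent congruent cubes, centered at the origin, with the $x_3$-axis in the common face. Let $g(x_1,x_2)$ be the gauge of a smooth symmetric convex body that almost fills the cross section. The planar Hamiltonian flow of $g^2$ has a common period, and it equals $-\mathrm{Id}$ after half a period. We multiply its vector field by cutoff functions of $g$ and of $x_3$. The resulting flow maps approximate in measure the half turn that exchanges the two cubes, and they fix the exterior of the box. These exchanges generate all permutations of a connected grid of cubes. Approximation by step functions on fine grids proves the density.

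Weak convergence in $H$ implies convergence in $\|\cdot\|_*$. So the first fact above completes the proof. ∎

Let $\mathcal M$ be the cone of finite nonnegative measures with compact support in $I$.

**Lemma 5.2.** *Let $\sigma\in\mathcal M$ be a probability measure with barycenter $\bar r$, and let $J$ be a compact interval in the interior of the convex hull of its support. Let $\sigma^\theta$ be the image of $\sigma$ under $r\mapsto\bar r+\theta(r-\bar r)$, where $0\le\theta<1$. Then $\sigma'\le_{cx}\sigma$ for every probability measure $\sigma'$ on $J$ that has barycenter $\bar r$ and is weakly close enough to $\sigma^\theta$.*

*Proof.* Put $U_\sigma(s):=\int(r-s)_+d\sigma(r)$. For $s\notin J$, we have $U_{\sigma'}(s)=(\bar r-s)_+\le U_\sigma(s)$. For $s\in J$,

$$U_\sigma(s)-U_{\sigma^\theta}(s)\ge(1-\theta)\big(U_\sigma(s)-(\bar r-s)_+\big)\ge c>0 ,$$

and $U_{\sigma'}$ is uniformly close to $U_{\sigma^\theta}$ on $J$. ∎

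Let $\mathbb T:=\mathbb R/2\pi\mathbb Z$. We call $(\alpha,\alpha')$ an *elementary pair* if $\alpha$ and $\alpha'$ are the laws of $\phi(\cdot,0)$ and $\phi(\cdot,s_*)$, where $\phi:\mathbb T\times[0,s_*]\to I$ is a smooth solution of

$$\partial_s\phi+\partial_z^4\phi=0.\tag{5.1}$$

For $\sigma,\sigma'\in\mathcal M$, we write $\sigma\succ\sigma'$ if $\sigma'$ arises from $\sigma$ by finitely many steps of two kinds:

- passing to a measure that is smaller for $\le_{cx}$;
- passing from $\gamma+t\alpha$ to $\gamma+t\alpha'$, where $\gamma\in\mathcal M$, $t>0$, and $(\alpha,\alpha')$ is elementary.

This relation is transitive and preserves mass and first moment. It is compatible with sums and positive multiples.

**Lemma 5.3.** *If $\psi,\psi'\in\mathcal K$ have laws in $\mathcal M$ and $\operatorname{law}\psi\succ\operatorname{law}\psi'$, then $\psi\rightsquigarrow\psi'$.*

*Proof.* By Lemma 5.1 and transitivity, it suffices to treat one step of the second kind, from $\sigma=\gamma+t_0\alpha$ to $\sigma'=\gamma+t_0\alpha'$. We may assume that $\alpha$ is not a Dirac mass.

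Choose $\Omega_1\subset\Omega$ with $|\Omega_1|=t_0|\Omega|$. Put $\Phi_0(x,z,s):=\phi(z,s)$ for $x\in\Omega_1$. On $\Omega\setminus\Omega_1$, let $\Phi_0$ be a function of $x$ alone that accounts for $\gamma$. On $\Omega\times\mathbb T$, the function $\Phi_0$ has law $\sigma$ at $s=0$ and law $\sigma'$ at $s=s_*$.

Fix $\theta\in(0,1)$. We cut off $\theta(\Phi_0-m)$ near $\Gamma$ and mollify it in $x$, both on a small scale $\eta$, and then add $m$. The resulting function $\Phi$ is smooth, equals $m$ near $\Gamma$, and solves (5.1) for every $x$. Put

$$w(x,t):=\Phi(x,x_1/\varepsilon,t/\varepsilon^4)+k(t),\qquad 0\le t\le s_*\varepsilon^4,$$

where the constant $k(t)$ makes the mean equal to $m$. If first $\varepsilon\to0$ and then $\eta\to0$, then $k\to0$ uniformly and the law of $w(0)$ tends to $\sigma^\theta$. For small parameters, $w$ takes values in a fixed compact subset of $I$. Moreover, $w(0)$ takes values in a fixed compact subset of the interior of the convex hull of $\operatorname{supp}\sigma$. By Lemmas 5.2 and 5.1, $\psi\rightsquigarrow w(0)$ if $\eta$, and then $\varepsilon$, are small.

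We now estimate $d(t):=S(t)w(0)-w(t)$, with constants independent of $\varepsilon$. Uniformly in $(x,t)$,

$$\partial_tw+\Delta^2w-k'=4\varepsilon^{-3}\partial_z^3\partial_{x_1}\Phi+O(\varepsilon^{-2})=4\varepsilon^{-2}\frac{d}{dx_1}\Big[(\partial_z^2\partial_{x_1}\Phi)(x,x_1/\varepsilon,t/\varepsilon^4)\Big]+O(\varepsilon^{-2}).$$

Since $\mathcal Nd$ has zero mean, it follows that

$$|(\mathcal N\partial_tw,d)+(\nabla w,\nabla d)|=|(\partial_tw+\Delta^2w,\mathcal Nd)|\le C\varepsilon^{-2}\|d\|_* .$$

So (3.7) gives $\frac d{dt}\|d\|_*^2+\|\nabla d\|^2\le C+C\varepsilon^{-4}\|d\|_*^2$. Therefore

$$\sup_t\|d\|_*^2+\int_0^{s_*\varepsilon^4}\|\nabla d\|^2\le C\varepsilon^4,\qquad \int_0^{s_*\varepsilon^4}\|d\|^2\le\int_0^{s_*\varepsilon^4}\|d\|_*\|\nabla d\|\le C\varepsilon^6.$$

Hence there is some $t_\varepsilon\in[(s_*-\varepsilon)\varepsilon^4,s_*\varepsilon^4]$ with $\|d(t_\varepsilon)\|^2\le C\varepsilon$.

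Let $\varepsilon\to0$, $\eta\to0$ and $\theta\to1$, in this order. Then the law of $S(t_\varepsilon)w(0)$ tends to $\sigma'$ in the Wasserstein distance. So this state has a rearrangement that is arbitrarily close to $\psi'$ in $H$. We concatenate the transition to $w(0)$, the free evolution of duration $t_\varepsilon$, and the transition to this rearrangement given by Lemma 5.1. ∎

The next lemma uses the failure of the maximum principle for (5.1).

**Lemma 5.4.** *Let $\sigma_0\in\mathcal M$ be a probability measure that is not a Dirac mass. For every $\alpha\in\mathcal M$, there are $t>0$ and $\gamma\in\mathcal M$ such that $\sigma_0\succ t\alpha+\gamma$.*

*Proof.* Call $\alpha$ *available* if it has this property. Sums and positive multiples of available measures are available. If $\alpha$ is available and $\alpha\succ\alpha'+\gamma$, then $\alpha'$ is available.

Let $I'\subset I$ be the interior of the convex hull of all supports of available measures. It is nonempty. Let $\alpha$ have compact support in $I'$. There is an available probability measure $\sigma$ such that $\operatorname{supp}\alpha$ lies in the interior of the convex hull of $\operatorname{supp}\sigma$. By Lemma 5.2 with $\theta=0$, we have $t\alpha+(1-t\alpha(I))\delta_{r_t}\le_{cx}\sigma$ for small $t$, where $r_t$ is chosen to match the barycenters. So $\alpha$ is available.

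It remains to show that $I'=I$. Suppose that $p:=\sup I'$ belongs to $I$. Let $\phi$ solve (5.1) with $\phi(z,0)=-(1-\cos z)^2\le0$. Since $\phi(0,0)=0$ and $\partial_s\phi(0,0)=6$, we have $\phi(0,s_*)>0$ for some $s_*>0$. For small $\varepsilon>0$, the solution

$$p+\varepsilon\big(\phi-\tfrac12\phi(0,s_*)\big)$$

takes values in $I$ for $0\le s\le s_*$. Its initial law has compact support in $I'$. So its final law is available, but this law has mass to the right of $p$, a contradiction. The left endpoint is treated in the same way. ∎

**Lemma 5.5.** *Let $G:I\to\mathbb R$ be convex, with $\int G\,d\alpha'\le\int G\,d\alpha$ for all elementary pairs. Then $G$ is a locally uniform limit of entropies.*

*Proof.* Equation (5.1) is invariant under $\phi\mapsto\theta\phi+\text{const}$. After a dilation and a mollification, we may thus assume that $G\in C^\infty(\overline I)$. We show that $G$ is then an entropy.

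Let $a:=G''$. Differentiating the hypothesis at $s=0$, we obtain

$$0\le\int G'(\phi)\phi''''\,dz=\int\Big(a(\phi)|\phi''|^2-\tfrac13a''(\phi)|\phi'|^4\Big)dz\tag{5.2}$$

for every smooth periodic $\phi$ with values in $I$. By scaling, the period is arbitrary.

Let $w\in C_c^\infty(p,q)$ with $[p,q]\subset I$. For $\varepsilon>0$, put

$$l(r):=(r-p)(q-r),\qquad w_\varepsilon:=(w^2+\varepsilon l^{3/2})^{1/2},\qquad P:=w_\varepsilon^{4/3}.$$

The function $P$ is smooth on $[p,q]$, positive in $(p,q)$, and has simple zeros at $p$ and $q$. Hence $\phi''=\frac12P'(\phi)$ has a smooth periodic solution with range $[p,q]$ and $|\phi'|^2=P(\phi)$. The substitution $r=\phi(z)$ turns (5.2) into

$$\frac29\int_p^q\big(4a|w_\varepsilon'|^2-3a''w_\varepsilon^2\big)dr\ge0 .$$

We have $a\ge0$ and $|w_\varepsilon'|^2\le|w'|^2+\varepsilon|(l^{3/4})'|^2$, and the last function is integrable. Letting $\varepsilon\to0$ gives (1.5). ∎

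*Proof of Theorem 3.8 for $\tau=0$.* Let $\sigma_0$ and $\sigma_1$ be the laws of $\psi$ and $\psi'$. By Lemma 3.1, the hypothesis means, for both choices of $I$, that

$$\int G\,d(\sigma_0-\sigma_1)\ge0\quad\text{for every entropy }G.\tag{5.3}$$

Let $\mathcal E$ be the vector space of compactly supported signed measures on $I$ with zero mass and zero first moment. It contains the convex cone $\mathcal C:=\{\alpha-\alpha':\alpha\succ\alpha'\}$ and the element $f_0:=\sigma_0-\delta_m\in\mathcal C$.

**First step.** We show that $f_0$ lies in the algebraic interior of $\mathcal C$. Let $f=f_+-f_-\in\mathcal E$. By Lemma 5.4, $\sigma_0\succ tf_-+\gamma$ for some $t>0$ and $\gamma\in\mathcal M$. Then

$$f_0+tf=(\sigma_0-tf_--\gamma)+(tf_++\gamma-\delta_m)\in\mathcal C,$$

because $tf_++\gamma$ is a probability measure with barycenter $m$.

**Second step.** We show that $\sigma_0-\sigma_1+\eta f_0\in\mathcal C$ for every $\eta>0$. Suppose not. By the algebraic Hahn–Banach theorem, there is a linear functional $\Lambda$ on $\mathcal E$ with

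$$\Lambda\ge0\text{ on }\mathcal C,\qquad \Lambda(f_0)=1,\qquad \Lambda(\sigma_0-\sigma_1)\le-\eta.$$

For $f\in\mathcal E$, the function $U_f(s)=\int(r-s)_+df(r)$ belongs to $C_c(I)$, and $U_f''=f$. If $U_f\ge0$, then $f\in\mathcal C$. So $k\mapsto\Lambda(k'')$ is a nonnegative distribution on $I$, and hence it is the second derivative of a convex function $G$. Enclosing $U_f$ between test functions, we get

$$\Lambda(f)=\int U_f\,dG''=\int G\,df\qquad\forall f\in\mathcal E .$$

Since $\Lambda\ge0$ on $\mathcal C$, Lemma 5.5 applies to $G$. Then (5.3) yields $\Lambda(\sigma_0-\sigma_1)\ge0$, a contradiction.

**Third step.** Put $\tilde\sigma_0:=(1+\eta)\sigma_0$ and $\tilde\sigma_1:=\sigma_1+\eta\delta_m$. By the second step, $\tilde\sigma_0-\tilde\sigma_1=\alpha-\alpha'$ with $\alpha\succ\alpha'$. Thus

$$\tilde\sigma_0+\alpha\succ\tilde\sigma_0+\alpha'=\tilde\sigma_1+\alpha .$$

Applying this $n$ times and dividing by $n$, we obtain $\tilde\sigma_0+\alpha/n\succ\tilde\sigma_1+\alpha/n$. For large $n$, Lemma 5.4 gives $\eta\sigma_0\succ\alpha/n+\gamma$ with some $\gamma\in\mathcal M$. Therefore

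$$(1+2\eta)\sigma_0\ \succ\ \tilde\sigma_0+\alpha/n+\gamma\ \succ\ \tilde\sigma_1+\alpha/n+\gamma\ \succ\ \sigma_1+2\eta\delta_m .$$

By Lemma 5.3, $\psi\rightsquigarrow\psi_\eta$ for every function $\psi_\eta$ with law $(\sigma_1+2\eta\delta_m)/(1+2\eta)$. These functions can be chosen to converge to $\psi'$ in $H$ as $\eta\to0$. Hence $\psi\rightsquigarrow\psi'$. ∎

## 6 Proofs of the main results

Let $0=s_0<\dots<s_n=T$ and $\psi_0,\dots,\psi_{n-1}\in\mathcal O$. Put $\chi(0):=\rho_0$, and $\chi(t):=S(t-s_j)\psi_j$ for $s_j<t\le s_{j+1}$. We call $\chi$ a *broken trajectory* if $\chi(s_j)\rightsquigarrow\psi_j$ for $0\le j<n$.

**Lemma 6.1.** *If $\chi$ is a broken trajectory, then $(\chi,\chi(T))$ has property (iii) of Theorem 2.2.*

*Proof.* We realize the $j$-th transition by a control supported in a short interval that starts at $s_j$, choosing these controls from the last to the first. By (3.6) and the continuity of $S(\cdot)$, we obtain states $\rho_k$ with controls in $\mathcal U$ such that $\|\rho_k-\chi\|_*\to0$ in measure on $(0,T)$ and at $t=T$.

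By (3.5), these states are bounded in $L^\infty(0,T;H)\cap L^2(0,T;W)$. Interpolation gives convergence in $L^2(0,T;V)$. Along a subsequence, $\rho_k(t)\to\chi(t)$ in $V$ for a.e. $t$. For such $t$, (3.5) yields

$$\limsup_kE(\rho_k(T))\le\exp(C_0(T-t))\,E(\chi(t)).$$

Letting $t\nearrow T$, we get $\limsup_kE(\rho_k(T))\le E(\chi(T))$. Together with weak convergence, this gives $\|\rho_k(T)-\chi(T)\|_\tau\to0$. ∎

*Proof of Theorem 2.2.* Clearly, (iii) implies (i).

**First step: (i) implies (ii).** By (3.5) and interpolation, $\rho_n\to\rho$ weakly in $L^2(0,T;W)$ and strongly in $L^2(0,T;V)$. The traces of $\nabla\rho_n$ converge strongly in $L^2(\Sigma)$. Along a subsequence, $\rho_n(t)\to\rho(t)$ in $V$ outside a null set $N\subset(0,T)$, and $\rho_n$ and $\nabla\rho_n$ converge almost everywhere.

We pass to the limit in (2.3), which holds for $\rho_n$ by Lemma 3.4. At $t=T$, we use the weak lower semicontinuity of $F$. The terms containing $\Pi$ converge. The terms containing $\beta'$ are handled by Fatou's lemma, which also gives $b(\rho)\in L^1(0,T)$. The integral $\int_s^t\|A\rho_n\|^2$ is weakly lower semicontinuous. This settles the quadratic case.

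In the entropy case, we apply (3.4) to $G+\varepsilon r^2$. By (3.2), the matrices $a(\rho_n)^{1/2}Z_n$ are bounded in $L^2(Q)$, and they converge weakly to $a(\rho)^{1/2}Z$. The boundary term converges. So the fourth-order term is lower semicontinuous, and (2.3) holds for $G+\varepsilon r^2$. We then let $\varepsilon\to0$.

It remains to show that (ii) implies (iii). By Lemma 6.1, (3.5) and interpolation, it suffices to find broken trajectories with $\chi\to\rho$ in $L^2(0,T;H)$ and $\|\chi(T)-\rho_1\|_\tau\to0$. Those we construct also satisfy $\chi(T)\in\mathcal O$.

**Second step: reductions.** By (2.3) and Lemma 3.2(a), the function $\exp(-C_0t)E(\rho(t))$ is nonincreasing on $[0,T]\setminus N$.

We may assume that $\rho_1\ne m$. Indeed, if $\rho_1=m$, let $T_*$ be the supremum of the times $t\notin N$ with $\rho(t)\ne m$, and $T_*:=0$ if there are none. If $T_*=0$, we jump to the equilibrium $m$ at once. Otherwise, we apply the construction below on $[0,T']$, where $T'\notin N$ is slightly smaller than $T_*$, and then jump to $m$. These jumps are allowed by Theorem 3.8.

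By (3.3), we may also assume that $\rho_1\in\mathcal O$. We now have

$$0<c\le E(\rho(t))\le C\qquad\forall t\in[0,T]\setminus N.\tag{6.1}$$

**Third step: short free evolutions.** Fix $\theta_0\in(\frac12,1)$ and $\varepsilon>0$. In this step, $F$ ranges over $\mathcal F$ and $\theta$ over $[\frac12,\theta_0]$.

There is some $k\in L^1(0,T)$ with $|D_{F_\theta}(\rho)|\le k$. Moreover, almost every $t$ is a Lebesgue point of the functions $D_{F_\theta}(\rho)$, uniformly in $F$ and $\theta$. In the quadratic case, this is clear, since $D_{F_\theta}=\theta^2D$. In the entropy case, the functions $G_\theta''$ are bounded in $H^1(I)$ by (3.1). The functional in Lemma 3.2(d), evaluated along $\rho$, is Bochner integrable with values in the separable space $H^1(I)^*$, and we take its Lebesgue points.

Let $t\notin N$ be such a point, with $\rho(t)\in\mathcal K\cap W$ and $b(\rho(t))<\infty$, which is also a Lebesgue point of $\rho\in L^2(0,T;W)$. The functions $\rho(t)^\theta$ form a compact subset of $\mathcal O$. By (3.8) and Lemma 3.2(b),

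$$F(S(\delta)\rho(t)^\theta)\ge F_\theta(\rho(t))+\delta D_{F_\theta}(\rho(t))-C(1-\theta)\delta\|A\rho(t)\|+o(\delta),$$

uniformly in $F$ and $\theta$. Now we use (2.3) for $F_\theta$. For all sufficiently small $\delta$ with $t+\delta\notin N$, we obtain $S(\delta)\rho(t)^\theta\in\mathcal O$ and

$$F(S(\delta)\rho(t)^\theta)\ge F(\rho(t+\delta)^\theta)-C(1-\theta)\int_t^{t+\delta}\|A\rho\|-\varepsilon\delta,\tag{6.2}$$

$$\int_0^\delta\|S(s)\rho(t)^\theta-\rho(t+s)^\theta\|^2ds\le\varepsilon\delta.\tag{6.3}$$

Here $C$ does not depend on $\theta_0$ or $\varepsilon$.

By Vitali's covering theorem, there are disjoint intervals $[t_j,t_j+\delta_j]\subset(0,T)$ of this kind, with $t_1<\dots<t_n$, whose complement $Y$ in $(0,T)$ satisfies $|Y|+\int_Yk\le\varepsilon$. We put $t_0:=0$, $\delta_0:=0$, $t_{n+1}:=T$ and $\delta_{n+1}:=|Y|$.

**Fourth step: the transitions.** For $0\le j\le n$, define

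$$\theta_{j+1}:=\theta_j-C_1\Big((1-\theta_j)\int_{t_j}^{t_j+\delta_j}\|A\rho\|+\varepsilon\delta_j+\int_{t_j+\delta_j}^{t_{j+1}}k\Big),$$

with a constant $C_1$ fixed below. The discrete Gronwall lemma gives

$$1-\theta_j\le\big(1-\theta_0+C_1(T+1)\varepsilon\big)\exp\Big(C_1\int_0^T\|A\rho\|\Big).\tag{6.4}$$

In particular, $\theta_j\in[\frac12,\theta_0]$ if $1-\theta_0$ and $\varepsilon$ are small. Put $\psi_j:=\rho(t_j)^{\theta_j}\in\mathcal O$. By (6.2), and by (2.3) on $[t_j+\delta_j,t_{j+1}]$,

$$F(S(\delta_j)\psi_j)\ge F(\rho(t_{j+1})^{\theta_j})-\frac{C}{C_1}(\theta_j-\theta_{j+1}).$$

By Lemma 3.2(c) and (6.1), we can fix $C_1$, independently of $\theta_0$ and $\varepsilon$, so that the right-hand side is at least $F(\psi_{j+1})$ for all $F\in\mathcal F$. Also, $F(\psi_0)\le F(\rho_0)$. Theorem 3.8 now gives

$$\rho_0\rightsquigarrow\psi_1,\qquad S(\delta_j)\psi_j\rightsquigarrow\psi_{j+1}\quad(1\le j\le n).$$

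So the free evolutions from $\psi_1,\dots,\psi_{n+1}$, of durations $\delta_1,\dots,\delta_{n+1}$, form a broken trajectory $\chi$ on $[0,T]$.

Let $\varepsilon\to0$ and then $\theta_0\to1$. By (6.4) and Lemma 3.6, applied to $\{\rho_1^\theta:\frac12\le\theta\le1\}$, the last piece of $\chi$ stays in $\mathcal O$ and converges uniformly to $\rho_1$ in $W$. Its duration tends to zero. By (6.3) and (6.4), the other pieces differ in $L^2$ by a vanishing amount from the restrictions of $\rho$ to the disjoint intervals $[t_j,t_j+\delta_j]$, each shifted in time by at most $\varepsilon$. Approximating $\rho$ in $L^2(0,T;H)$ by a continuous function shows that these shifts are negligible. Hence $\chi\to\rho$ in $L^2(0,T;H)$. ∎

*Proof of Theorem 2.3.* Every level set $\{E=r\}$ meets $\mathcal O$. This is clear if $I=\mathbb R$, and it follows from (4.6) if $\tau>0$. Under weak convergence in $W$, the functional $E$ is continuous and $D$ is upper semicontinuous. By Lemma 3.2(a), the maximum defining $h$ is attained, $h$ is upper semicontinuous, and $h(r)\le C_0r$. Also, $h(0)=0$.

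By Lemma 3.2(a),(b),

$$D(\psi)-D(\psi^\theta)\le(1-\theta^2)\big(D(\psi)+C\|\psi-m\|\|A\psi\|\big)\le C\big(E(\psi)-E(\psi^\theta)\big).$$

Hence

$$h(r)-h(r')\le C(r-r')\qquad\text{for }0\le r'\le r,\tag{6.5}$$

and so $h$ is continuous from the left.

Next, let $\psi$ be a maximizer at the level $r$. It is continuous and has mean $m$, so it maps some closed ball in $\Omega$ into $I$. Take a smooth $v\neq0$ with zero mean, supported in this ball, such that $(\psi-m,v)_\tau\ge0$. Then $E(\psi+tv)$ is strictly increasing for $t\ge0$, and $D(\psi+tv)\to D(\psi)$ as $t\to0$. So $h$ is continuous from the right as well.

Peano's theorem, together with $h(0)=0$ and $h(r)\le C_0r$, gives a global solution $e\ge0$. By (6.5), it is unique.

Every state satisfies $\frac d{dt}E(\rho)\le h(E(\rho))$ by Lemma 3.4. By (6.5) and Gronwall's lemma, $E(\rho(T))\le e(T)$. This proves one inclusion in (2.4).

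Conversely, consider the pairs $(r,\psi)$ such that $0\le r\le\max_{[0,T]}e$ and $\psi$ is a maximizer at the level $r$. They form a compact subset of $\mathbb R\times V$, on which $\|\psi\|_W$ and $b(\psi)$ are bounded. So there is a Borel selection $r\mapsto\psi_r$. The curve $\rho(t):=\psi_{e(t)}$ satisfies $E(\rho)=e$ and $D(\rho)=e'$. Thus $(\rho,\rho_1)$ is a subsolution for every $\rho_1\in\mathcal K$ with $E(\rho_1)\le e(T)$, and Theorem 2.2 gives the other inclusion. ∎

*Proof of Theorem 2.4.* Assume (2.5). By (3.3), we may take $\rho_1\in\mathcal O$. Then $\rho_0\rightsquigarrow\rho_1$ by Theorem 3.8. By Lemma 6.1, $S(T)\rho_1\in\overline{\mathcal R_T}$ for every $T>0$, and $S(T)\rho_1\to\rho_1$ as $T\searrow0$.

Now let (2.5) fail for an entropy $G$. Then it also fails for $\tilde G:=G+2\varepsilon r^2$ if $\varepsilon>0$ is small. Put $F(\psi):=\int\tilde G(\psi)$. We apply (3.4) to $G+\varepsilon r^2$. Since $|\psi|\le1$, trace and interpolation inequalities give

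$$D_F(\psi)\le-2\varepsilon\|A\psi\|^2+C\int_\Gamma|\nabla\psi|^2+C\|\nabla\psi\|^2\le C_\varepsilon\qquad\forall\psi\in\mathcal K\cap W.$$

By Lemma 3.4, $F\le F(\rho_0)+C_\varepsilon T$ on $\mathcal R_T$. Since $F$ is Lipschitz continuous on $\mathcal K$ for the norm of $H$, and $F(\rho_1)>F(\rho_0)$, the claim follows. ∎

*Proof of Corollary 2.5.* Each $u\in\mathcal U$ is admissible for large $n$, and its control cost tends to zero. So $\lim j_n$ lies between the infima of $\mathcal J_0$ over the states generated by $\mathcal U_\infty$ and by $\mathcal U$. The functional $\mathcal J_0$ is continuous on $L^2(0,T;H)\times H$. By Theorem 2.2, both infima equal the infimum over all subsolutions. The last assertion follows from Theorem 2.3, since the set (2.4) is convex and weakly compact in $H$. ∎
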